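\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Clausen's identity in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\hyp}[5]{{}_{#1}\mathrm{F}_{#2}\!\left(\left.\genfrac{}{}{0pt}{}{#3}{#4}\right|#5\right)}
\newcommand{\FF}[2]{{}_{#1}\mathrm{F}_{#2}}
\newcommand{\half}{\tfrac12}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Clausen's identity extracts a square root from a $\FF32$ function with orthogonal monodromy.
We extend it to orthogonal hypergeometric equations of every order $n$.
For $m=\lfloor n/2\rfloor$, the Wronskian of $m$ suitable local solutions is, up to a power factor,
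the square of an explicit $m$-fold hypergeometric series. This is a case of a product formula with
$2m+1$ free parameters. Individual $\FF{n}{n-1}$ series are expressed as quadratic forms in the
multiple series, and these series solve the spin lifts of the equations.
For primitive equations with infinite projective monodromy, we show that this square root
accounts for all holonomic functions that are algebraic over the field of solutions.
\end{abstract}

\section{Introduction}

In 1828 Clausen \cite{Cla} found the formula
\begin{equation}\label{clausen}
\hyp21{a,\ b}{a+b+\half}{z}^2=\hyp32{2a,\ 2b,\ a+b}{2a+2b,\ a+b+\half}{z}.
\end{equation}
After a quadratic transformation, it is the case $c=2b$ of Bailey's formula \cite{Bai}
\begin{equation}\label{bailey}
\hyp21{a,\,b}{c}{u}\hyp21{a,\,c-b}{c}{u}
=(1-u)^{-a}\,\hyp43{a,\,b,\,c-a,\,c-b}{c,\ \frac c2,\ \frac{c+1}2}{\frac{u^2}{4(u-1)}}.
\end{equation}
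Vid\=unas \cite{Vid} generalized (\ref{clausen}) by freeing the parameters of the Gauss function.
The differential equation for the square then still has order 3, and double series take the place of $\FF32$.

In this paper we let the order grow. Read from right to left, (\ref{clausen}) says that a certain
$\FF32$ function has a square root that is again \emph{holonomic}, that is, satisfies a linear
differential equation over $\CC(z)$. The reason is that the monodromy group is orthogonal and
$\mathrm{SO}(3)$ has a double cover. Hypergeometric equations with orthogonal monodromy exist in every
order \cite{BH}. With $\Theta=z\,d/dz$, their normal forms are
\begin{align}
\Theta\prod_{j=1}^m(\Theta^2-x_j^2)\,f&=z\,(\Theta+\half)\prod_{l=1}^{m}\big((\Theta+\half)^2-y_l^2\big)f,\label{odd}\\
\prod_{j=1}^m(\Theta^2-x_j^2)\,f&=z\,\Theta\,(\Theta+\half)\prod_{l=1}^{m-1}\big((\Theta+\half)^2-y_l^2\big)f.\label{even}
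\end{align}
The problem is to find the functions that belong to the double covers $\mathrm{Spin}(n)$.
For $3\le n\le6$ these covers are $\mathrm{SL}(2)$, $\mathrm{SL}(2)^2$, $\mathrm{Sp}(4)$, $\mathrm{SL}(4)$,
and the known formulas rely on these coincidences. We give one formula for all $n$.

Let $m\ge1$, $x=(x_1,\dots,x_m)$ and $y=(y_0,y_1,\dots,y_m)$. For a vector $x$ we write $|x|$ for the sum
of its coordinates, and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Put
\begin{gather*}
A(s,k)=\prod_{l=0}^m(s+\half+y_l)_k,\qquad A^*(s,k)=\prod_{l=0}^m(s+\half-y_l)_k,\\
B(s,k)=\prod_{j=1}^m(1+s-x_j)_k\,(1+s+x_j)_k,\qquad
C(s,k)=\frac{A(s,k)\,A^*(s,k)}{(s+\half)_k\,(s+1)_k\,B(s,k)}.
\end{gather*}
The role of the Gauss function is taken by the $m$-fold series
\begin{equation}\label{Phi}
\Phi(x;y;u)=\sum_{k\in\ZZ_{\ge0}^m}\frac{\Delta(x+k)}{\Delta(x)}\,
\prod_{i<j}(1+x_i+x_j)_{k_i+k_j}\,\prod_{i=1}^m\frac{A(x_i,k_i)}{B(x_i,k_i)}\;u^{|k|}.
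\end{equation}
On the other side we have the ordinary hypergeometric series
\[
F_i(z)=\sum_{k\ge0}C(x_i,k)\,z^k=
\hyp{2m+2}{2m+1}{x_i+\half\pm y_0,\ \dots,\ x_i+\half\pm y_m}
{x_i+\half,\ x_i+1,\ 2x_i+1,\ (1+x_i\pm x_j)_{j\ne i}}{z},
\]
where each $\pm$ stands for two parameters. The normalized Wronskian of the functions $z^{x_i}F_i(z)$ is
\begin{equation}\label{W}
W(x;y;z)=\frac{\det\big((\Theta+x_i)^{m-j}F_i(z)\big)_{i,j=1}^m}{\Delta(x)}
=\sum_{k\in\ZZ_{\ge0}^m}\frac{\Delta(x+k)}{\Delta(x)}\prod_{i=1}^mC(x_i,k_i)\;z^{|k|}.
\end{equation}
The variables $u,w,z$ are always related by
\[
w=\frac{u}{2\sqrt{1-u}},\qquad z=-w^2=\frac{u^2}{4(u-1)},
\]
and we normalize $\Phi$ as the following power series in $w$:
\begin{equation}\label{Psi}
\Psi(x;y;w)=(1-u)^{\frac12|x|+\frac12|y|+\frac m4}\;\Phi(x;y;u).
\end{equation}
We call $x$ \emph{admissible} if no sum $x_i+x_j$ with $i\le j$ is a negative integer, and \emph{generic}
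if none of the numbers $2x_i$, $x_i\pm x_j$ ($i\ne j$) is an integer. By Lemma \ref{lem:res},
the Taylor coefficients of $\Phi$, $\Psi$, $W$ extend by continuity to all admissible $x$.
This includes the maximally unipotent case $x=0$. Finally, we set
\[
x'=(-x_1,x_2,\dots,x_m),\qquad y'=(-y_0,y_1,\dots,y_m).
\]

Here are the main results. They are proved in Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}.

\begin{theorem}\label{th:main}
Let $x$ be admissible, let $y$ be arbitrary, and put $\sigma=\sum_{i=1}^m(x_i+y_i+\half)$. Then, near $u=0$,
\begin{equation}\label{main}
\Phi(x;y;u)\,\Phi(x;y';u)=(1-u)^{-\sigma}\;W\!\left(x;y;\frac{u^2}{4(u-1)}\right).
\end{equation}
In particular, if $y_0=0$ then
\begin{equation}\label{square}
\Psi(x;y;w)^2=W(x;y;z).
\end{equation}
\end{theorem}

If $y_0=0$, the $F_i$ are $\FF{2m+1}{2m}$ series and the functions $z^{x_i}F_i$ solve (\ref{odd}).
If also $y_m=\half$, they are $\FF{2m}{2m-1}$ series and the $z^{x_i}F_i$ solve (\ref{even}).
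So (\ref{square}) is a Clausen identity for each order.
In the next theorem the determinant is replaced by a single series.

\begin{theorem}\label{th:quad}
Let $x$ be generic, and put $y^+=(y_0,y_1,y_2+1,\dots,y_m+1)$. Let $F_1^+$ be the series $F_1$ with the upper
parameters $x_1+\half+y_l$, $2\le l\le m$, increased by $1$. Then, near $w=0$,
\begin{multline}\label{quad}
\prod_{2\le i<j\le m}(y_i+y_j+1)\cdot F_1^+(z)\\
=\sum_{v}\frac{\prod_{i,l=2}^m(v_i+y_l+\half)}{\prod_{2\le i\le j\le m}(v_i+v_j)}\;
\Psi(x_1,v;\,y^+;\,w)\;\Psi\big(x_1,-v;\,y;\,(-1)^mw\big),
\end{multline}
where $v=(v_2,\dots,v_m)$ runs over the $2^{m-1}$ vectors $(\pm x_2,\dots,\pm x_m)$.
\end{theorem}

The last theorem identifies the square root
\[
S(x;z)=z^{|x|/2}\,\Psi(x;y;w)\qquad(y_0=0)
\]
as a spinor, and shows that no further roots can be extracted. Let $K_0$ be the algebraic closure of the
field generated over $\CC$ by all powers $z^a$ and $(1-z)^a$, $a\in\CC$. We call a hypergeometric equation
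\emph{orthogonal} if its monodromy preserves a non-degenerate quadratic form after the solutions are
multiplied by a suitable power of $z$.

\begin{theorem}\label{th:spin}
{\rm(i)} For admissible $x$, the function $S(x;z)$ satisfies a Fuchsian equation of order at most $2^m$.
Suppose that the $2^m$ vectors $v=(\pm x_1,\dots,\pm x_m)$ are admissible and have distinct sums $|v|$.
Then the functions $S(v;z)$ form a basis of solutions of a Fuchsian equation. Up to scalars, its monodromy is
obtained from that of $(\ref{odd})$ by the spin representation.

{\rm(ii)} Consider any equation for $\FF{n}{n-1}$, $n\ge3$, whose monodromy group is irreducible, primitive,
and infinite modulo scalars. Let $K$ be the differential field generated over $K_0$ by its solutions.
If the equation is not orthogonal, every holonomic function algebraic over $K$ belongs to $K$.
If it is orthogonal then, possibly after the substitution $z\mapsto1/z$, the field $K$ is that of
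an equation $(\ref{odd})$ or $(\ref{even})$ with admissible $x$.
In that case $S=S(x;z)$ does not belong to $K$, and every holonomic function algebraic over $K$
belongs to $K+K S$. Here $y_m=\half$ if $n$ is even.
\end{theorem}

The closest earlier formulas concern order 5. Yifan Yang's pullback of a fifth order Calabi--Yau equation
is a fourth order equation for the square root of a Wronskian; see Almkvist \cite{Alm}.
Almkvist, van Straten and Zudilin \cite{ASZ} found analogues of Clausen's and Orr's theorems in orders 4 and 5.
Bogner and Reiter \cite{BR} constructed the $\mathrm{Sp}(4)$-rigid local systems by convolutions and obtained
closed formulas for solutions. The two-variable Clausen identity of \cite{CDM} has rank 4.
Motivic lifts of rigid local systems are studied in \cite{Pat,Fae}.
We know of no earlier explicit series for the spin lifts of (\ref{odd})--(\ref{even}) in any order $n\ge7$.

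Our guide was a confluent analogue due to Golyshev and Manivel \cite{GM}: the quantum connection of a spinor
variety is the half-spin representation of that of a quadric. The series (\ref{Phi}) is modelled on
the $J$-functions of isotropic Grassmannians in \cite{BCK}. Factors like $(1+x_i+x_j)_{k_i+k_j}$ also occur in
series of Gustafson--Rakha type \cite{Ros}. Characterizing a series by a recursion on its residues is a method
familiar from Givental's work \cite{Giv}, and Lemma \ref{lem:inf} is an expansion of the kind studied by
Zagier and Zinger \cite{ZZ}.

\section{Variants of the formulas}

For $m=1$, the series $\Phi$ is the general Gauss function with $a=x_1+\half+y_1$, $b=x_1+\half+y_0$,
$c=2x_1+1$, and (\ref{main}) is Bailey's formula (\ref{bailey}).
If also $y_0=0$, the classical quadratic transformation gives
\[
\Psi=\hyp21{\frac12(x_1+\half+y_1),\ \frac12(x_1+\half-y_1)}{x_1+1}{z},
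\]
and (\ref{square}) is (\ref{clausen}). The terminating cases in which (\ref{clausen}) fails,
pointed out in \cite{Vid}, have non-admissible $x$.

Theorem \ref{th:main} has a companion, and the two will be proved together. Put
\begin{gather*}
h_n=\frac{2^n}{n!}\,A^*\!\left(-\tfrac n2,n\right)\prod_{j=1}^m\frac{x_j}{(x_j-\frac n2)_{n+1}},\\
V(x;y;w)=\sum_{n,k_2,\dots,k_m\ge0}
\frac{\Delta(\frac n2,\,x_2+k_2,\dots,x_m+k_m)}{\Delta(0,x_2,\dots,x_m)}\;h_nw^n\prod_{j=2}^mC(x_j,k_j)\,z^{k_j}.
\end{gather*}

\begin{proposition}\label{pr:comp}
For generic $x$,
\begin{equation}\label{comp}
\Psi(x;y;w)\,\Psi(x';y';w)=V(x;y;w).
\end{equation}
\end{proposition}

For $m=1$, $y_0=0$ the right-hand side is $\hyp32{\frac12,\ \frac12\pm y_1}{1\pm x_1}{z}$,
and we recover the identity of Chaundy \cite[(5)]{Cha}.
The transformations of Pfaff and Euler extend as follows; note that $w\mapsto-w$ means $u\mapsto u/(u-1)$.

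\begin{proposition}\label{pr:pfaff}
Changing the sign of any one $y_l$ turns $\Psi(x;y;w)$ into $\Psi(x;y;-w)$.
In particular, $\Psi$ is a power series in $z$ if $y_0=0$.
\end{proposition}

This is proved at the end of Section \ref{sec:rec}.

For $m=2$, $y_0=0$, formula (\ref{quad}) reads
\begin{multline*}
\hyp54{x_1+\half,\ x_1+\half\pm y_1,\ x_1+\half-y_2,\ x_1+\frac32+y_2}{x_1+1,\ 2x_1+1,\ 1+x_1\pm x_2}{z}\\
=\sum_{v=\pm x_2}\frac{v+y_2+\half}{2v}\;\Psi(x_1,v;\,0,y_1,y_2+1;\,w)\;\Psi(x_1,-v;\,0,y_1,y_2;\,w).
\end{multline*}
Taking $x=(\varepsilon,-\varepsilon)\to(0,0)$ in (\ref{Phi}) gives
\[
\Phi(0,0;y;u)=\sum_{i,j\ge0}(i+j)!\,\frac{A(0,i)\,A(0,j)}{i!^4\,j!^4}
\Big(1+\half(i-j)(\lambda_i-\lambda_j)\Big)u^{i+j},
\]
where $\lambda_k=\sum_{l=0}^2\psi(k+\half+y_l)-4\psi(k+1)$ and $\psi=\Gamma'/\Gamma$.
By (\ref{square}), this evaluates the square roots $\sqrt{W/(1-z)}$ that solve the fourteen hypergeometric pullbacks
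in \cite[Section 3.2]{Alm}. For instance, $y=0$ gives $\Phi=1+\frac12u+\frac{89}{256}u^2+\cdots$
and $\Psi=1+\frac7{64}z+\cdots$, while $W=1+\frac7{32}z+\cdots$.

Confluent formulas follow by taking limits. If we replace $u$ by $u/y_0$ in (\ref{main}) and let $y_0\to\infty$, we get
\[
\Phi^\circ(u)\,\Phi^\circ(-u)=W^\circ(u^2/4),
\]
where the circle means that the Pochhammer symbols containing $y_0$ are omitted.
For $m=1$ this is Ramanujan's formula for the product of $\FF11(u)$ and $\FF11(-u)$.

\section{The recurrence relations}\label{sec:rec}

We study the Taylor coefficients of $\Psi$ as rational functions of $x$. Residues and limits of power series are
taken coefficientwise, and we omit the arguments $y,w$ when they do not change. For $s\in\CC^m$ put
\[
T(s;k)=\frac{\Delta(s+k)}{\Delta(s)}\prod_{i<j}(1+s_i+s_j)_{k_i+k_j}\prod_{i=1}^m\frac{A(s_i,k_i)}{B(s_i,k_i)},
\]
where $B$ is still formed with $x$. Permutations and sign changes of the $x_j$ do not affect $B$.
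Hence $\sum_kT(s;k)u^{|k|}=\Phi(s)$ whenever $s$ is a signed permutation of $x$. From $(a)_{d+k}=(a)_d(a+d)_k$ we have
\begin{equation}\label{shift}
T(x;r+k)=T(x;r)\,T(x+r;k),\qquad C(s,d+k)=C(s,d)\,C(s+d,k).
\end{equation}
With $e_1,e_2$ the first two unit vectors,
\begin{equation}\label{T1}
T(x;de_1)=\frac{A(x_1,d)}{d!\,(1+2x_1)_d\prod_{j\ge2}(x_1-x_j)_d}.
\end{equation}

\begin{lemma}\label{lem:res}
The coefficients of $\Phi$, $\Psi$, $W$ are polynomials in $y$ and symmetric rational functions of $x$,
regular at all admissible $x$. The coefficients of $\Psi$ have at most simple poles.
For $d\ge1$ and $x^*=(-x_2,-x_1,x_3,\dots,x_m)$ we have
\begin{equation}\label{res}
\Res_{x_1=-d/2}\Psi(x)=\alpha_d\,w^d\,\Psi(x'),\qquad
\Res_{x_1=-x_2-d}\Psi(x)=\beta_d\,w^{2d}\,\Psi(x^*).
\end{equation}
The right-hand sides are evaluated at the respective poles, and
\begin{align}
\alpha_d&=\frac{(-2)^{d-1}A(-\frac d2,d)}{d!\,(d-1)!\,\prod_{j\ge2}(-\frac d2-x_j)_d},\label{alpha}\\
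\beta_d&=\frac{-A(x_2,d)\,A^*(x_2,d)}
{d!\,(d-1)!\,(2x_2)_{2d}\,(x_2+\half)_d\,(x_2+1)_d\prod_{j\ge3}(x_2-x_j)_d\,(1+x_2+x_j)_d}.\label{beta}
\end{align}
\end{lemma}

\proof
The symmetry is clear. The terms of (\ref{Phi}) and (\ref{W}) have poles only along the hyperplanes
$x_i-x_j\in\ZZ$ and $x_i+x_j\in\ZZ_{<0}$. By symmetry it suffices to consider a general point of the
following three hyperplanes.

Let $x_1-x_2=-d$ with $d\ge0$. The terms with $k_1<d$ are regular. The other terms are $T(x;de_1)\,T(s;k)$ with
$s=x+de_1$ and $k\in\ZZ_{\ge0}^m$. The first factor is regular by (\ref{T1}). On the hyperplane $s_1=s_2$,
and the only singularity of $T(s;k)$ is the simple pole of $1/\Delta(s)$. Its residue changes sign under
$k_1\leftrightarrow k_2$, because $\Delta(s+k)$ does and the remaining factors are symmetric.
So the poles cancel in each coefficient of $\Phi$. The same argument applies to $W$, since its term of index $de_1$
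is regular: there the zero of $\Delta(x+de_1)$ cancels that of $(1+x_1-x_2)_d$.

Let $2x_1=-d$. The singular terms are those with $k_1\ge d$, and their poles are simple. On the hyperplane $x+de_1=x'$.
By (\ref{shift}), the residue of $\Phi$ is $u^d\,\Phi(x')\Res T(x;de_1)$. Since $|x'|=|x|+d$, the normalization (\ref{Psi})
turns $u^d$ into $(2w)^d$. The residue of $1/(1+2x_1)_d$ is $(-1)^{d-1}/(2\,(d-1)!)$, so (\ref{T1}) gives (\ref{alpha}).

Let $x_1+x_2=-d$. The factor $(1+x_1+x_2)_{k_1+k_2}\big/\big((1+x_1+x_2)_{k_1}(1+x_1+x_2)_{k_2}\big)$ is singular
exactly when $k_1,k_2\ge d$, and then its pole is simple. On the hyperplane $x+de_1+de_2=x^*$.
As before we obtain (\ref{res}), with $\beta_d=4^d\Res T(x;de_1+de_2)$. Now
\[
T(x;de_1+de_2)=\frac{(1+x_1+x_2+d)_d}{(1+x_1+x_2)_d}\cdot
\frac{A(x_1,d)\,A(x_2,d)}{d!^2\;Z\;\prod_{j\ge3}(x_1-x_j)_d\,(x_2-x_j)_d},
\]
where $Z=(1+x_1-x_2)_d(1+2x_1)_d(1+2x_2)_d(1+x_2-x_1)_d$. The first fraction has residue $(-1)^{d-1}d$.
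On the hyperplane, the rule $(a)_d=(-1)^d(1-a-d)_d$ gives
\begin{gather*}
A(x_1,d)=(-1)^{(m+1)d}A^*(x_2,d),\qquad (x_1-x_j)_d=(-1)^d(1+x_2+x_j)_d,\\
Z=(2x_2)_{2d}\,(2x_2+1)_{2d}=4^d\,(2x_2)_{2d}\,(x_2+\half)_d\,(x_2+1)_d.
\end{gather*}
This yields (\ref{beta}).\qed

By Stirling's formula, the coefficients of $\Phi$ and $W$ grow at most exponentially, locally uniformly
for generic $x$. The lemma and the maximum principle extend this bound to a neighbourhood of every admissible $x$.
Thus the series converge near the origin and are holomorphic in admissible $x$.
It is therefore enough to prove our identities for formal power series with indeterminate $x,y$.

We record three properties of the constants. First, on the hyperplane $x_1+x_2=-d$,
\begin{equation}\label{betaC}
\beta_d=(-1)^d\;\frac{x_2+d}{x_2}\,\prod_{j\ge3}\frac{x_2+d-x_j}{x_2-x_j}\cdot\Res C(x_2,d).
\end{equation}
Indeed, $1/(1+x_1+x_2)_d$ has residue $(-1)^{d-1}/(d-1)!$. The other factors of $B(x_2,d)$ multiply to
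$d!\,(1+2x_2)_{2d}\prod_{j\ge3}(1+x_2-x_j)_d(1+x_2+x_j)_d$, and comparison with (\ref{beta}) gives (\ref{betaC}).
As $T(x;de_1+de_2)$ is symmetric in $x_1,x_2$, formula (\ref{betaC}) also holds with $x_1$ and $x_2$ interchanged.
The other two properties are the following parity rules.
\begin{itemize}
\item[(P1)] On $2x_1=-d$, the quotient $\alpha_d/\prod_{j\ge2}(x_1+x_j)$ is multiplied by $(-1)^{d+1}$ when one $x_j$, $j\ge2$,
changes sign. Indeed, it depends on $x_j$ through the factor $1/(-\frac d2-x_j)_{d+1}$.
\item[(P2)] On $x_1+x_2=-d$, the quotient $\beta_d/\prod_{j\ge3}(x_1+x_j)(x_2+x_j)$ is even in each $x_j$, $j\ge3$.
Indeed, it depends on $x_j$ through the factor $1/\big((x_2-x_j)_{d+1}(x_2+x_j)_{d+1}\big)$.
\end{itemize}

\begin{lemma}\label{lem:inf}
Let $E(w)=2/(1+\sqrt{1+w^2})$. Then $E(w)^{-x_1}\,\Psi(x;y;w)\to1$ as $x_1\to\infty$.
\end{lemma}

\proof
Put $t=x_1$, $\tau=1/t$, $\vartheta=u\,d/du$, and
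\[
G(u)=\sum_{k\ge0}\frac{A(t,k)}{k!\,(1+2t)_k\prod_{j\ge2}(1+t-x_j)_k}\,u^k.
\]
We sum (\ref{Phi}) over the first index first. With $r=(0,k_2,\dots,k_m)$ this gives
\begin{equation}\label{PhiG}
\begin{gathered}
\Phi=\sum_r T(x;r)\,u^{|r|}\,P_r(\vartheta)\,G,\\
P_r(k)=\prod_{j\ge2}\frac{t-x_j-k_j+k}{t-x_j-k_j}\cdot\frac{(1+t+x_j+k)_{k_j}}{(1+t+x_j)_{k_j}}.
\end{gathered}
\end{equation}
Here $T(x;r)=O(\tau^{|r|})$, and $P_r(k)$ is a polynomial in $\tau k$ whose coefficients are regular at $\tau=0$.

Let $\eta=1+\tau\,\vartheta G/G$, and consider the operator $D=G^{-1}\circ(1+\tau\vartheta)\circ G=\eta+\tau\vartheta$.
The hypergeometric equation for $G$ becomes
\begin{equation}\label{ricc}
(D^2-1)\prod_{j\ge2}(D-\tau x_j)\cdot1=u\prod_{l=0}^m\big(D+\tau(y_l+\half)\big)\cdot1.
\end{equation}
Write $\eta=1+\sum_{N\ge1}\eta_Nu^N$. The coefficient of $u^N$ in (\ref{ricc}) expresses
$(2+N\tau)\prod_{j\ge2}(1+N\tau-\tau x_j)\,\eta_N$ as a polynomial in $\tau,\eta_1,\dots,\eta_{N-1}$.
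So all $\eta_N$ are regular at $\tau=0$, and we can write $\eta=p+\tau q+O(\tau^2)$. By induction on $i$,
\[
D^i\cdot1=p^i+\tau\Big(i\,p^{i-1}q+\tbinom i2\,p^{i-2}\,\vartheta p\Big)+O(\tau^2).
\]
At $\tau=0$, equation (\ref{ricc}) gives $p=(1-u)^{-1/2}$. Put $Y=x_2+\dots+x_m+|y|$.
The terms linear in $\tau$, divided by $p^{m-2}$, give
\[
2q+(2m-1)\,\frac{\vartheta p}{p}=\Big(Y+\frac{m+1}2\Big)(p^2-1).
\]
Since $2\vartheta p/p=p^2-1=u/(1-u)$, we find $q=\kappa u/(1-u)$ with $\kappa=\frac Y2+\frac12-\frac m4$.
Integrating $\vartheta G/G=t(p-1)+q+O(\tau)$, we obtain
\[
G=\Big(\frac{2}{1+\sqrt{1-u}}\Big)^{2t}(1-u)^{-\kappa}\,\big(1+O(\tau)\big).
\]
By (\ref{PhiG}) we have $\Phi/G=p^{m-1}+O(\tau)$, as only $r=0$ contributes to the limit.
The powers of $1-u$ in (\ref{Psi}) now add up to $t/2$. It remains to note that $4\sqrt{1-u}/(1+\sqrt{1-u})^2=E(w)$.\qed

A rational function of $x_1$ with simple poles is determined by its residues and its polynomial part.
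For the coefficient of $w^N$ in $\Psi$, Lemma \ref{lem:res} and symmetry give the residues, and Lemma \ref{lem:inf}
gives the polynomial part, both in terms of lower coefficients. So these properties characterize $\Psi$.
A sign change of one $y_l$ multiplies $\alpha_d$ by $(-1)^d$ and does not change $\beta_d$, and $E$ is even.
Proposition \ref{pr:pfaff} follows.

\section{Proof of Theorem \ref{th:main}}\label{sec:p1}

In terms of $\Psi$, formula (\ref{main}) is
\begin{equation}\label{main2}
\Psi(x;y;w)\,\Psi(x;y';w)=W(x;y;z).
\end{equation}
We first show that (\ref{main2}) is a specialization of (\ref{comp}) with $m$ replaced by $m+1$. Take
$\tilde x=(0,x_1,\dots,x_m)$ and $\tilde y=(y_0,\dots,y_m,-\half)$, so that $\tilde x'=\tilde x$.
In $\Phi(\tilde x;\tilde y)$, the factor $(0)_k$ forces the first summation index to be zero.
The other terms differ from those of $\Phi(x;y)$ by the factors
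\[
\frac{x_i+k_i}{x_i}\cdot\frac{(1+x_i)_{k_i}\,(x_i)_{k_i}}{(1+x_i)_{k_i}^2}=1.
\]
The exponent in (\ref{Psi}) is unchanged. So $\Psi(\tilde x;\tilde y)=\Psi(x;y)$, and likewise with $y'$.
In $V(\tilde x;\tilde y)$ only $n=0$ survives: $h_n$ vanishes for odd $n$ because the first coordinate of $\tilde x$ is zero,
and for even $n>0$ because of the factor $(1-\frac n2)_n$. The remaining terms differ from those of $W(x;y)$
by the same trivial factors. Thus $V(\tilde x;\tilde y)=W(x;y)$.

We now prove (\ref{comp}) modulo $w^N$, for all $m$ at once, by induction on $N$. The case $N=0$ is empty.
Assume the claim for $N$. By the previous paragraph, (\ref{main2}) also holds modulo $w^N$ for all $m$.
Let $R_N$ be the coefficient of $w^N$ in $\Psi(x;y)\Psi(x';y')-V(x;y)$, regarded as a rational function of $x_1$.
We show that $R_N$ has no poles and vanishes at infinity.

Both sides of (\ref{comp}) have at most simple poles, at $x_1=\pm d/2$ and $x_1=\pm(x_j+d)$ with $d\ge1$, $j\ge2$.
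Both sides are invariant under $(x,y)\mapsto(x',y')$; in $V$, each of the two sign changes multiplies $h_n$ by $(-1)^n$.
Both are also symmetric in $x_2,\dots,x_m$. So two cases remain.

\medskip\noindent\emph{The pole $x_1=-d/2$.}
By (\ref{res}), the left-hand side has residue $\alpha_dw^d\,\Psi(x';y)\Psi(x';y')$.
The singular terms of $V$ are those with $n=d+2k$, $k\ge0$. From the definition,
\[
\frac{h_{n+2}}{h_n}=\frac{4}{(n+1)(n+2)}\cdot
\frac{\prod_{l}\big(y_l^2-(\frac{n+1}2)^2\big)}{\prod_j\big(x_j^2-(\frac n2+1)^2\big)}=-C\big(\tfrac n2,1\big).
\]
Hence $h_{d+2k}\,w^{2k}=h_d\,C(\frac d2,k)\,z^k$. Since $x'=(\frac d2,x_2,\dots,x_m)$, we get
\[
\Res V(x;y)=\Res h_d\cdot\prod_{j\ge2}\frac{x_j-\frac d2}{x_j}\cdot w^d\,W(x';y).
\]
The constant here is $\alpha_d$, because $A^*(-\frac d2,d)=(-1)^{(m+1)d}A(-\frac d2,d)$ and
\[
\Res_{x_1=-d/2}\frac{x_1}{(x_1-\frac d2)_{d+1}}=\frac{(-1)^{d-1}}{2\,(d-1)!},\qquad
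\frac{x_j-\frac d2}{(x_j-\frac d2)_{d+1}}=\frac{(-1)^d}{(-\frac d2-x_j)_d}.
\]
As $d\ge1$ and (\ref{main2}) holds modulo $w^N$, the residue of $R_N$ is zero.

\medskip\noindent\emph{The pole $x_1=-x_2-d$.}
The vector $x'$ is a permutation of $(x^*)'$. So the left-hand side has residue
$\beta_dw^{2d}\,\Psi(x^*;y)\Psi((x^*)';y')$. The singular terms of $V$ are those with $k_2\ge d$.
The second coordinate of $x^*$ is $x_2+d$. The numbers $h_n$ are the same for $x^*$ as for $x$, since two signs are changed.
Therefore (\ref{shift}) and (\ref{betaC}) give
\[
\Res V(x;y)=\frac{\Delta(0,x_2+d,x_3,\dots,x_m)}{\Delta(0,x_2,x_3,\dots,x_m)}\,\Res C(x_2,d)\;z^d\,V(x^*;y)
=\beta_d\,w^{2d}\,V(x^*;y).
\]
By the induction hypothesis, the residue of $R_N$ is again zero.

\medskip
Finally, let $x_1\to\infty$. By Lemma \ref{lem:inf} the left-hand side of (\ref{comp}) tends to $1$,
as the factors $E^{x_1}$ and $E^{-x_1}$ cancel. Also $V\to1$, because $h_n\to0$ for $n>0$ and $C(x_j,k)\to0$ for $j\ge2$, $k>0$.
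Hence $R_N=0$, and the induction is complete. This proves Proposition \ref{pr:comp} and Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:quad}}\label{sec:p2}

For $m=1$ the claim is (\ref{main2}) combined with Proposition \ref{pr:pfaff}. Let $m\ge2$. Put
$\rho(s)=\prod_{l=2}^m(s+\half+y_l)$, and $\Lambda(v)=\prod_{i\le j}(v_i+v_j)$ for any vector $v$. Define
\[
\Psi^+(x)=\rho(x_1)\cdots\rho(x_m)\,\Psi(x;y^+;w),\qquad \Psi^-(x)=\Psi\big(x;y;(-1)^mw\big).
\]
Passing from $y$ to $y^+$ multiplies $A(s,k)$ by $\rho(s+k)/\rho(s)$. Hence $\Psi^+$ satisfies (\ref{res}) with the
same constants $\alpha_d,\beta_d$ as $\Psi(x;y;w)$. For $\Psi^-$ the constants are $(-1)^{md}\alpha_d$ and $\beta_d$.
With $c=\prod_{2\le i<j\le m}(y_i+y_j+1)$, we have to prove that the series
\[
H(x)=\sum_v\frac{\Psi^+(x_1,v)\,\Psi^-(x_1,-v)}{\Lambda(v)},\qquad
J(x)=c\sum_{k\ge0}\rho(x_1+k)\,C(x_1,k)\,z^k
\]
are equal. We regard their coefficients as rational functions of $x_2$. All poles are simple.
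Both series are invariant under permutations and sign changes of $x_2,\dots,x_m$, so three cases suffice.
We apply (\ref{res}), (P1) and (P2) with the coordinates renumbered. The notation $\alpha_d(v)$, $\beta_d(v)$ shows the
dependence of the constants on the coordinates listed in $v$.

\medskip\noindent\emph{The pole $x_2=-d/2$, $d\ge0$.}
Here $J$ is regular. Fix $v=(\pm x_3,\dots,\pm x_m)$, and pair the terms of $H$ indexed by $(x_2,v)$ and $(-x_2,v)$.
Their denominators are
\[
2x_2\,\Lambda(v)\prod_j(x_2+v_j)\qquad\text{and}\qquad(-1)^{m-1}\,2x_2\,\Lambda(v)\prod_j(x_2-v_j).
\]
For $d=0$ the numerators agree at the pole, and the residues cancel. For $d\ge1$ the residues of the numerators are
$w^d\,\Psi^+(x_1,-x_2,v)\,\Psi^-(x_1,-x_2,-v)$ times $\alpha_d(v)$ and $(-1)^{md}\alpha_d(-v)$, respectively.
By (P1), the ratio of the residues of the two terms is $(-1)^{m-1+md+(d+1)(m-2)}=-1$. So $H$ is regular.

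\medskip\noindent\emph{The pole $x_2=-x_3-d$, $d\ge0$.}
Again $J$ is regular. The singular terms of $H$ come in pairs indexed by $(x_2,x_3,v)$ and $(-x_2,-x_3,v)$,
with $v=(\pm x_4,\dots,\pm x_m)$. Their denominators are
\[
\pm\,4x_2x_3\,(x_2+x_3)\,\Lambda(v)\prod_j(x_2\pm v_j)(x_3\pm v_j),
\]
with the upper signs for the first term and the lower signs for the second.
For $d=0$ the numerators agree at the pole by symmetry, and the residues cancel.
For $d\ge1$ the residues of the numerators are $w^{2d}\,\Psi^+(x_1,-x_2,-x_3,v)\,\Psi^-(x_1,-x_2,-x_3,-v)$ times
$\beta_d(v)$ and $\beta_d(-v)$. The two contributions cancel by (P2).

\medskip\noindent\emph{The pole $x_2=-x_1-d$, $d\ge1$.}
Put $\hat x=(-x_2,x_1,x_3,\dots,x_m)$. Its first coordinate is $x_1+d$, so (\ref{shift}) gives
\begin{equation}\label{resJ}
\Res J(x)=\Res C(x_1,d)\;z^d\,J(\hat x).
\end{equation}
For $v=(\pm x_3,\dots,\pm x_m)$ write $\beta_d(v)=\beta^\circ\prod_j(x_1+v_j)(x_2+v_j)$.
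By (P2), $\beta^\circ$ does not depend on the signs. Set $\gamma=-\frac{x_1}{x_2}\,\beta^\circ\prod_{j\ge3}(x_j^2-x_1^2)$.
By (\ref{res}), the terms of $H$ indexed by $(x_2,v)$ and $(-x_2,v)$ have the residues
\[
\gamma\,w^{2d}\,\frac{\Psi^+(-x_2,-x_1,v)\,\Psi^-(-x_2,x_1,-v)}{\Lambda(-x_1,v)},\qquad
\gamma\,w^{2d}\,\frac{\Psi^+(-x_2,x_1,v)\,\Psi^-(-x_2,-x_1,-v)}{\Lambda(x_1,v)}.
\]
Thus $\Res H(x)=\gamma\,w^{2d}H(\hat x)$. Formula (\ref{betaC}) with $x_1,x_2$ interchanged reads
\[
\beta_d=(-1)^{d+1}\,\frac{x_2}{x_1}\prod_{j\ge3}\frac{x_j+x_2}{x_j-x_1}\cdot\Res C(x_1,d).
\]
So $\gamma=(-1)^d\Res C(x_1,d)$, and $H$ satisfies the same relation (\ref{resJ}) as $J$.

\medskip
Now let $x_2\to\infty$. The weights $\prod_{i\ge2}\rho(v_i)/\Lambda(v)$ in (\ref{quad}) stay bounded,
as both numerator and denominator have degree $m-1$ in $x_2$. Each product of two $\Psi$'s in (\ref{quad}) tends to $1$ by
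Lemma \ref{lem:inf}, and $C(x_1,k)\to0$ for $k>0$. So all coefficients of positive powers of $w$ in $H$ and $J$ tend to zero.

The constant term of $H$ is $\rho(x_1)$ times the sum of the weights. This sum has no poles in $x_2$ and is bounded.
It is therefore independent of $x_2$, and by symmetry of $x_2,\dots,x_m$. At the point $x_i=y_i+\half$ ($i\ge2$),
only $v=(x_2,\dots,x_m)$ contributes, and its weight is $c$. So $H$ and $J$ have the same constant term.

Suppose that $H\equiv J$ modulo $w^N$ for some $N\ge1$. Then the coefficient of $w^N$ in $H-J$ has no poles in $x_2$
and vanishes at infinity, so it is zero. By induction, $H=J$.

\section{Proof of Theorem \ref{th:spin}}\label{sec:p3}

Equation (\ref{odd}) is $Lf=0$, where $L=P(\Theta)-z^{1/2}Q(\Theta)z^{1/2}$ and $P,Q$ are odd monic polynomials
of degree $2m+1$. For odd $r$ we have $g\,\Theta^rf+f\,\Theta^rg=\Theta\sum_{a+b=r-1}(-1)^a\,\Theta^af\,\Theta^bg$.
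Hence $gLf+fLg=\Theta\langle f,g\rangle$ for a symmetric expression
\[
\langle f,g\rangle=\sum_{a+b\le2m}c_{ab}(z)\,\Theta^af\;\Theta^bg,
\]
where the $c_{ab}$ are polynomials and $c_{ab}=(-1)^a(1-z)$ for $a+b=2m$.
On the space $U$ of solutions, this is a constant, non-degenerate and monodromy invariant form.

For $z\ne0,1$ and $0\le a<m$, define $\nu_a(z)\in U$ by $\langle f,\nu_a(z)\rangle=\Theta^af(z)$.
Let $U_r$ be the space of solutions that vanish to order at least $r$ at the point $z$.
The $\nu_a(z)$ form a basis of $U_m^\perp$. The shape of the form shows that $U_{m+1}\subset U_m^\perp$, and both spaces have dimension $m$.
So the $\nu_a(z)$ span the isotropic subspace $U_{m+1}$.

We use the following facts on pure spinors \cite[Chapter III]{Che}. Let $\Sigma$ be the spin representation of
$\mathrm{Spin}(U)$. It has dimension $2^m$, carries an invariant pairing $(\ ,\ )$, and is spanned by pure spinors.
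There is an equivariant quadratic map $\varphi:\Sigma\to\bigwedge^mU$. It is a double covering from the non-zero pure spinors
onto the non-zero products $g_1\wedge\dots\wedge g_m$ with isotropic span.
It can be normalized so that $\langle\varphi(t),\varphi(s)\rangle=(t,s)^2$ for pure $t,s$.

Choose a local holomorphic lift $s(z)$ of $\nu_0(z)\wedge\dots\wedge\nu_{m-1}(z)$. It continues along every path in $\CC\setminus\{0,1\}$.
If $t$ is pure and $\varphi(t)=g_1\wedge\dots\wedge g_m$, then
\begin{equation}\label{pure}
\det\big(\Theta^ag_i(z)\big)=(t,s(z))^2.
\end{equation}
Let $\mathcal S$ be the space of functions $(t,s(z))$, $t\in\Sigma$. Suppose that a loop acts on $U$ by $M$.
One of $\pm M$ lies in $\mathrm{SO}(U)$; let $\widetilde M$ be a lift of it to $\mathrm{Spin}(U)$.
The loop sends $\nu_a$ to $M^{-1}\nu_a$, so it sends $(t,s)$ to $\zeta\,(\widetilde Mt,s)$ for a constant $\zeta$ with $\zeta^4=1$.
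Thus $\mathcal S$ is stable under monodromy. Its elements have moderate growth at $0,1,\infty$ by (\ref{pure}).
So $\mathcal S$ is the solution space of a Fuchsian equation of order at most $2^m$.

We claim that, for admissible $x$, the function $z^{|x|}W$ is the Wronskian of a basis $g_1,\dots,g_m$ of an isotropic subspace of $U$.
For generic $x$, take the span of the solutions $f_i=z^{x_i}F_i$. It is isotropic, because the monodromy around $0$ multiplies the
invariant number $\langle f_i,f_j\rangle$ by $e^{2\pi\sqrt{-1}(x_i+x_j)}\ne1$.
For other admissible $x$, approach $x$ by generic points, and identify solutions with their initial data at a fixed point near $0$.
A subsequence of the isotropic subspaces converges in the Grassmannian. The limit is isotropic.
Its Wronskian is non-zero, and is proportional to $z^{|x|}W$ by continuity. This proves the claim.
If $y_m=\half$, the construction gives solutions $g_i$ of (\ref{even}).

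By (\ref{square}) and (\ref{pure}), we conclude that $S(x;z)\in\mathcal S$. Equation (\ref{odd}) depends only on the $x_j^2$,
so $S(v;z)\in\mathcal S$ for every admissible $v=(\pm x_1,\dots,\pm x_m)$.
If the $2^m$ exponents $|v|/2$ are distinct, these functions are linearly independent, and $\Sigma\to\mathcal S$ is an isomorphism.
This proves part (i).

For part (ii) we use \cite[Theorem 6.5]{BH}. Under our hypotheses, it leaves two possibilities.
Either the Zariski closure of the monodromy group contains $\mathrm{SL}(n)$, or it equals $\mathrm{Sp}(n)$ or $\mathrm{O}(n)$
after the solutions are multiplied by a power of $z$. Such a multiplication does not change $K$.
The closure is the differential Galois group over $\CC(z)$; see \cite{PS} for this and for the Galois correspondence.

Adjoining a power function to the base field, or making a finite Galois extension of it, replaces the Galois group
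by a normal subgroup with abelian or finite quotient. Connected semisimple subgroups survive these steps.
The group $\mathcal G=\mathrm{Gal}(K/K_0)$ is connected, since $K_0$ is algebraically closed.
It lies in $\mathrm{SL}(n)$, since the full Wronskian lies in $K_0$.
So $\mathcal G$ is $\mathrm{SL}(n)$, $\mathrm{Sp}(n)$ or $\mathrm{SO}(n)$, and the last case is the orthogonal one.

Given finitely many holonomic functions, take a Picard--Vessiot extension $\Omega$ of $K_0$ that contains them and $K$.
Let $K'$ be the algebraic closure of $K$ in $\Omega$. It is finite over $K$ and stable under $\mathrm{Gal}(\Omega/K_0)$,
so it is a Picard--Vessiot extension of $K_0$. Its group is connected, and maps onto $\mathcal G$ with a kernel of order $[K':K]$.
The groups $\mathrm{SL}(n)$ and $\mathrm{Sp}(n)$ are simply connected, so for them $K'=K$.
For $\mathrm{SO}(n)$ we get $[K':K]\le2$. In view of part (i), it remains to bring the orthogonal case to normal form and to show that $S\notin K$.

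Let the closure be $\mathrm{O}(n)$. The multisets of monodromy eigenvalues at $0$ and at $\infty$ are stable under inversion.
They are disjoint by irreducibility. The ratio of their products is $-1$, as the monodromy at $1$ is a reflection.
If $n$ is odd, one multiset contains $1$ and the other contains $-1$, each with odd multiplicity.
Multiplying by $z^{1/2}$ if necessary, we place the eigenvalue $1$ at $z=0$.
If $n$ is even, one multiset contains both $1$ and $-1$ with odd multiplicity. We place it at $\infty$, using $z\mapsto1/z$ if necessary.
The remaining eigenvalues form inverse pairs. So the local exponents are congruent modulo $\ZZ$ to those of
(\ref{odd}) or (\ref{even}), for some $y$ and some $x$ with all $\mathrm{Re}\,x_i\ge0$. This $x$ is admissible.
By Levelt's theorem \cite[Theorem 3.5]{BH}, irreducible hypergeometric equations with the same eigenvalues at $0$ and $\infty$
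have isomorphic monodromy. Being Fuchsian, they generate the same field $K$.

The invariant form is $\langle\ ,\ \rangle$. For even $n$ we mean its restriction to the solutions of (\ref{even}),
which form a hyperplane in $U$; the restriction is non-zero, hence non-degenerate by irreducibility.
We have seen that $S^2$ is the Wronskian of solutions $g_1,\dots,g_m$ with isotropic span.
Choose a hyperbolic plane that contains $g_1$ and is orthogonal to $g_2,\dots,g_m$.
Let $\iota\in\mathrm{SO}(n)=\mathcal G$ act as $-1$ on this plane and as $1$ on its orthogonal complement.
Then $\iota^2=1$ and $\iota(S^2)=-S^2$. If $S$ belonged to $K$, we would have $\iota(S)=\pm\sqrt{-1}\,S$, and so $\iota^2(S)=-S$.
This contradiction completes the proof.

\end{document}
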